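# Sharp error bounds for deep learning of the forward and inverse problems of the logarithmic nonlinear Schrödinger equation with PT-symmetric harmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove error estimates for physics-informed neural networks (PINNs) applied to the logarithmic nonlinear Schrödinger (LNLS) equation with the parity-time (PT) symmetric potential $V_0x^2+iW_0x$ on a periodic interval $[-L,L]$. For every square-integrable initial value, the loss can be made arbitrarily small and controls the error linearly. The best constant at time $T$ is $\exp[|W_0|LT+O(L^{2/3})]$. This growth already occurs at the Gaussian soliton, and it is caused by a nonlinear boundary mode of Airy type. A Gaussian envelope constraint gives a bound independent of $L$, again with a sharp exponent. Finally, we classify the solutions that fail to determine the four coefficients of the equation. All other solutions determine them simultaneously, from a small observation window and with Lipschitz stability.

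*Keywords:* logarithmic nonlinear Schrödinger equation; PT symmetry; physics-informed neural networks; error bounds; identifiability

## 1 Introduction

Deep learning is now widely used for nonlinear wave equations. A PINN [1] represents the wave by a neural network and is trained on the residuals of the equation and the data. Training reports only a loss, so one needs to know what this number implies about the solution and the learned coefficients.

We study this question for the LNLS equation [2] with a PT-symmetric [3] harmonic potential,

$$i\varphi_t=-\varphi_{xx}+(V_0x^2+iW_0x)\varphi+\sigma\varphi\ln|\varphi|^2,\qquad \varphi(x,0)=\varphi_0(x), \tag{1}$$

on $[-L,L]\times[0,T]$ with periodic boundary conditions. Here $V_0>0$ and $W_0,\sigma\in\mathbb R$. Zhou and Yan [4] solved Eq. (1) by PINNs for three types of initial values, examined several widths $L$, and learned the coefficients two at a time from soliton data. Their results are numerical, as are later PINN studies of PT-symmetric potentials such as [5,6].

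Rigorous PINN estimates were developed in [7,8] for sufficiently regular solutions. Alejo et al. [9] treated power-type Schrödinger equations without potential, assuming a priori bounds on the network and a small loss. These results do not cover Eq. (1), whose nonlinearity is not Lipschitz at $\varphi=0$ and whose complex potential jumps at the periodic boundary. For logarithmic equations without gain and loss, stability estimates rest on an inequality of Cazenave and Haraux [10]; see [11–13]. To our knowledge, no error bound has been given for PINNs for Eq. (1), nor has the effect of the width been determined.

Our results are as follows.

* The scheme converges for every $\varphi_0\in L^2$, and every network satisfies an explicit error bound (Theorem 1).
* The best constant $K$ in this bound satisfies $\ln K=|W_0|LT+O(L^{2/3})$, for either sign of $\sigma$ (Theorem 2).
* Under a Gaussian envelope constraint, the dependence on $L$ is replaced by a sharp subalgebraic factor in the loss (Theorem 3).
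* All four coefficients are learned stably, unless the observed wave is static or a stationary Gaussian (Theorem 4).

Theorem 1 adapts the method of [10]. The main new step is the lower bound in Theorem 2. For linear Dirichlet problems, domain truncation is known to create diverging eigenvalues of Airy type [14–16], and we borrow the boundary scaling from those works. Our problem is nonlinear and periodic, and its limiting profile is not square integrable. We therefore replace resolvent convergence by a Riccati equation in the complex plane.

Sec. 2 treats the forward problem, Sec. 3 the spatial width, and Sec. 4 the inverse problem. Sec. 5 summarizes the results and their limits.

## 2 Data-driven solutions of the LNLS equation with PT-symmetric potential

### 2.1 The PINN scheme

Let $\|\cdot\|$ be the norm of $L^2(-L,L)$, and put

$$q(x)=V_0x^2+iW_0x,\qquad f(z)=z\ln|z|^2,\quad f(0)=0,\qquad \Gamma=|W_0|L+|\sigma|.$$

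In place of the boundary penalty of [4], we use a periodic input layer as in [17]. A *network* is a function

$$\psi(x,t)=\mathcal N\big(\cos(\pi x/L),\sin(\pi x/L),t\big),$$

where $\mathcal N$ is a complex-valued tanh network of any size. Its residual and mean squared losses are

$$F[\psi]=i\psi_t+\psi_{xx}-q\psi-\sigma f(\psi),$$

$${\rm TL}_I=\frac{\|\psi(0)-\varphi_0\|^2}{2L},\qquad {\rm TL}_S=\frac1{2LT}\int_0^T\|F[\psi]\|^2dt .$$

We combine them into

$$\mathcal E[\psi]=\sqrt{2L}\left(\sqrt{{\rm TL}_I}+T\sqrt{{\rm TL}_S}\right)\ \ge\ \|\psi(0)-\varphi_0\|+\int_0^T\|F[\psi]\|\,dt .$$

Let $X=H^1(0,T;L^2)\cap L^2(0,T;H^2_{\rm per})$. This space embeds in the continuous functions on $[-L,L]\times[0,T]$, so $\mathcal E$ is continuous on $X$. Polynomials in the three inputs are dense in $X$, and tanh networks approximate polynomials in $C^2$ on compact sets [18, Theorem 4.1]. Hence networks are dense in $X$.

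### 2.2 Convergence and the error bound

**Theorem 1.** *Let $\varphi_0\in L^2(-L,L)$.*

*(i) There are networks $\psi_n$ with $\mathcal E[\psi_n]\to0$. Every sequence in $X$ with this property converges in $C([0,T];L^2)$ to the same distributional solution $\varphi$ of Eq. (1), which we call the solution.*

*(ii) Every $\psi\in X$ satisfies*

$$\|\psi(t)-\varphi(t)\|\le e^{\Gamma t}\|\psi(0)-\varphi_0\|+\int_0^te^{\Gamma(t-\tau)}\|F[\psi](\tau)\|\,d\tau\le e^{\Gamma t}\mathcal E[\psi]. \tag{2}$$

*(iii) If $\varphi_0\in H^1_{\rm per}$, then $\varphi\in L^\infty(0,T;H^1_{\rm per})$ and $\varphi$ is continuous.*

*Proof.* We use the inequality of [10] in the form

$$\big|{\rm Im}\,[(f(z_1)-f(z_2))\overline{(z_1-z_2)}]\big|\le|z_1-z_2|^2. \tag{3}$$

It is trivial if $z_1z_2=0$. If $z_1/z_2=e^{s+i\theta}$, the left side is $2|s\sin\theta|\,|z_1z_2|$. The right side is $(2\cosh s-2\cos\theta)|z_1z_2|\ge(s^2+\sin^2\theta)|z_1z_2|$, which proves (3). The same proof applies to $f_n(z)=z\max\{-n,\min\{n,\ln|z|^2\}\}$.

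For $\psi_1,\psi_2\in X$ and $u=\psi_1-\psi_2$, integration by parts and (3) give

$$\frac12\frac d{dt}\|u\|^2\le|W_0|\int|x||u|^2dx+|\sigma|\|u\|^2+\|F[\psi_1]-F[\psi_2]\|\,\|u\|. \tag{4}$$

By Gronwall's lemma, sequences with $\mathcal E[\psi_n]\to0$ are Cauchy in $C([0,T];L^2)$, their limits coincide, and the limit satisfies (2). Since $|f(z)|\le C(1+|z|^2)$, the limit solves Eq. (1) in distributions.

To construct such a sequence, first let $\varphi_0\in H^2_{\rm per}$. As $f_n$ is globally Lipschitz, Eq. (1) with $f_n$ in place of $f$ has a strong solution $\varphi_n$ [19, Sec. 6.1]. Apply (4), for $f_n$, to the pairs $(\varphi_n,0)$ and $(\varphi_n(\cdot+\tau),\varphi_n)$, and let $\tau\to0$. This gives

$$\|\varphi_n(t)\|\le e^{\Gamma t}\|\varphi_0\|,\qquad \|\partial_t\varphi_n(t)\|\le e^{\Gamma t}\|\varphi_0''-q\varphi_0-\sigma f_n(\varphi_0)\|.$$

The Gagliardo–Nirenberg inequality gives $\|f_n(u)\|\le C+C\|u\|^{7/4}\|u\|_{H^2}^{1/4}$. The equation then yields

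$$\|\varphi_n(t)\|_{H^2}\le C(1+\|\varphi_0\|_{H^2}), \tag{5}$$

where $C$ is independent of $n$ and uniform for bounded $\|\varphi_0\|$. Thus the $\varphi_n$ are uniformly bounded. Since $f_n\to f$ uniformly on bounded sets, $\mathcal E[\varphi_n]\to0$, and (5) passes to the limit $\varphi$. Approximating general data in $L^2$ and using the density of networks proves (i) and (ii).

Part (iii) follows by nonlinear interpolation [20]. Let $P_N$ project onto the Fourier modes of index at most $N$. Comparing $\varphi$ with the solution starting from $P_N\varphi_0$, we obtain from (2) and (5)

$$\|(1-P_N)\varphi(t)\|\le C\|(1-P_N)\varphi_0\|+CN^{-2}(1+\|P_N\varphi_0\|_{H^2}).$$

Square this, multiply by $N^2$, and sum over dyadic $N$. The result is $\|\varphi(t)\|_{H^1}\le C(1+\|\varphi_0\|_{H^1})$. Together with continuity in $L^2$, this gives continuity in $(x,t)$. ∎

The bound can be evaluated from samples. Suppose that $|\psi(0)-\varphi_0|$ and $|F[\psi]|$ are at most $B$. Let $\widehat{\rm TL}_I$ and $\widehat{\rm TL}_S$ be averages over $N$ independent uniform points each, drawn after training. The multiplicative Chernoff bound gives $\widehat{\rm TL}_j\ge{\rm TL}_j-B\sqrt{2y\,{\rm TL}_j/N}$ with probability at least $1-e^{-y}$. Hence, with probability at least $1-2e^{-y}$,

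$$\sup_{t\le T}\|\psi(t)-\varphi(t)\|\le e^{\Gamma T}\sqrt{2L}\left[\widehat{\rm TL}_I^{\,1/2}+T\,\widehat{\rm TL}_S^{\,1/2}+(1+T)B\sqrt{2y/N}\right].$$

### 2.3 Applications to three types of initial values

Theorem 1 covers the datum $|\cos x|$ of [4], despite its zeros and corners. The other two data of [4] are Gaussians, which we now describe.

As for real quadratic potentials [2,21], Eq. (1) on the whole line has solutions $\varphi^\infty=\exp(-c_2x^2+c_1x+c_0)$ with ${\rm Re}\,c_2>0$. The coefficients satisfy

$$ic_2'=4c_2^2+2\sigma{\rm Re}\,c_2-V_0,\qquad ic_1'=4c_2c_1+2\sigma{\rm Re}\,c_1+iW_0,\qquad ic_0'=2c_2-c_1^2+2\sigma{\rm Re}\,c_0. \tag{6}$$

Setting $c_2=\tau^{-2}-i\tau'/(4\tau)$ gives $\tau''=-4V_0\tau+8\sigma/\tau+16/\tau^3$. The conserved quantity $\tau'^2/2+2V_0\tau^2-8\sigma\ln\tau+8/\tau^2$ confines $\tau$ to a compact subset of $(0,\infty)$. The other two equations are real-linear in their unknowns. Thus $\varphi^\infty$ is global, and

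$$\omega_*:=\min_{0\le t\le T}{\rm Re}\,c_2(t)>0 .$$

The exact soliton of [4] is

$$\varphi=A\,e^{-\omega x^2-i(\xi x+\mu t)}, \tag{7}$$

with $\omega=(\sqrt{\sigma^2+4V_0}-\sigma)/4$, $\xi=W_0/(4\omega)$ and $\mu=2\omega+\xi^2+\sigma\ln|A|^2$. The non-stationary datum of [4] is obtained by reversing the sign of $\xi$.

## 3 The effects of spatial widths on the accuracy of PINNs

### 3.1 The sharp growth law

The factor $e^{|W_0|LT}$ in (2) corresponds to a wave that stays at the point of largest gain. One might expect this to be a large overestimate. The trap pushes waves away from that point, and on the line the linear operator $-\partial_x^2+q$ has real spectrum. Nevertheless, the exponent is exact.

Let $a_1=-2.338\ldots$ be the first zero of the Airy function ${\rm Ai}$, and put $\kappa=\frac{\sqrt3}2|a_1|(2V_0)^{2/3}$.

**Theorem 2.** *Fix $V_0>0$, $W_0\ne0$, $\sigma\in\mathbb R$ and $T>0$, and let $L\to\infty$.*

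*(i) Let $K$ be the smallest constant such that $\|\psi(T)-\varphi(T)\|\le K\mathcal E[\psi]$ for all networks. Uniformly in $\varphi_0\in L^2(-L,L)$,*

$$|W_0|LT-(\kappa+o(1))L^{2/3}T\le\ln K\le|W_0|LT+|\sigma|T .$$

*(ii) Let $\varphi_0$ be the restriction of a fixed Gaussian, for example the soliton (7), and let $0<a<\omega_*$. There are numbers*

$$\gamma=|W_0|L-(\kappa+o(1))L^{2/3} \tag{8}$$

*such that, for every $\eta\ge e^{-aL^2}$, some network satisfies*

$$\mathcal E[\psi]=(1+o(1))\eta,\qquad \|\psi(t)-\varphi(t)\|=(1+o(1))\eta e^{\gamma t},$$

*uniformly in $\eta$ and $t\in[0,T]$.*

In particular, a network with $\mathcal E\approx e^{-\gamma T}$ can have an error of order one. The proof uses the following approximate mode. Below, $c$ denotes positive constants independent of $L$.

**Proposition 1.** *Let $W_0\neq0$ and $0<\varrho<1$. For large $L$ there are $\mu\in\mathbb R$, a number $\gamma$ satisfying (8), and $\Phi\in H^2_{\rm per}$ with $\|\Phi\|=1$, such that $\Phi=0$ for $|x|\le(1-\varrho)L$ and*

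$$\|-\Phi''+q\Phi+\sigma f(\Phi)-(\mu+i\gamma)\Phi\|\le e^{-cL}. \tag{9}$$

### 3.2 Construction of the nonlinear boundary mode

We first construct outgoing waves, using the progressive paths of complex WKB theory [22]. To continue $\ln|\phi|^2$ analytically, we use the reflection $p^*(r)=\overline{p(\bar r)}$.

Let $D_R$ be the closed rhombus with vertices $0$, $R$ and $Re^{\pm i\pi/3}$. Let $\mathcal H$ be the space of functions continuous on $D_R$ and holomorphic inside. Put $\epsilon_0=10^{-4}$.

**Lemma 1.** *Let $|\zeta|\ge2000$, $0\le\arg\zeta\le\pi/2$, and $k(r)=\sqrt{r+\zeta}$. Suppose that $g\in\mathcal H$ and $\nu\in\mathbb R$ satisfy*

$$|g|\le\epsilon_0|k|^2,\qquad|\nu|(R+|\zeta|)^{1/2}\le\epsilon_0 .$$

*Then there is $p\in\mathcal H$, depending continuously on $g$, such that*

$$p'+p^2+k^2+g=\nu\int_0^r(p+p^*),\qquad|p-ik|\le|k|/100. \tag{10}$$

*On $[0,R]$, the function $\phi=\exp\int_0^rp$ solves $\phi''+(r+\zeta+g-\nu\ln|\phi|^2)\phi=0$. Its flux $J=|\phi|^2{\rm Im}\,p$ satisfies*

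$$\frac{J'}J=-\frac{{\rm Im}(\zeta+g)}{{\rm Im}\,p},\qquad\frac{|k|}2\le{\rm Im}\,p\le|p|\le2|k|. \tag{11}$$

*Proof.* On $D_R$, the angle between $r$ and $\zeta$ is at most $5\pi/6$. Therefore

$$|k|^2\ge(|r|+|\zeta|)/4\ge500,\qquad-\pi/6\le\arg k\le\pi/4 .$$

With $p=ik+v$, the equation in (10) becomes

$$v'+2ikv=\mathcal R[v]:=-v^2-\frac i{2k}-g+\nu\int_0^r(p+p^*).$$

We solve it as the fixed point problem

$$v(r)=-\int_r^{Re^{i\pi/3}}\exp\Big(2i\int_r^\tau k\Big)\mathcal R[v](\tau)\,d\tau. \tag{12}$$

Integrate along the straight segment, with arc length $l$. Its direction lies in $[\pi/3,2\pi/3]$, so ${\rm Im}(k\,d\tau)\ge\sin(\pi/12)|k|\,dl\ge|k|\,dl/4$. The exponential in (12) is thus bounded by $\varpi(l)=\exp(-\frac12\int_0^l|k|)$.

Since $|k'|=1/(2|k|)\le|k|^2/4$, we have $\frac d{dl}(|k|\varpi)\le-|k|^2\varpi/4$. Consequently

$$\int|k|^2\varpi\,dl\le4|k(r)|.$$

Put $\|v\|_*=\sup|v/k|$. On the ball $\|v\|_*\le1/100$ in $\mathcal H$, the integral term of $\mathcal R[v]$ is at most $4\epsilon_0|r|\le16\epsilon_0|k|^2$. Each of the other three terms is at most $\epsilon_0|k|^2$. So the right side of (12) has norm at most $76\epsilon_0<1/100$. In the same way, its Lipschitz constant is at most $4(2/100+8\epsilon_0)<1/2$. The contraction principle gives $p$ and its continuous dependence on $g$.

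For real $r$, we have $\int_0^r(p+p^*)=\ln|\phi|^2$ and $0\le\arg k\le\pi/4$. This gives the equation for $\phi$ and the bounds in (11). The flux identity follows from $J'={\rm Im}(\bar\phi\phi'')$. ∎

*Proof of Proposition 1.* After reflecting $x$, we may assume $W_0>0$. Put

$$h=(2V_0L)^{-1/3},\qquad\mu+i\gamma=q(L)+h^{-2}z,\qquad\nu=\sigma h^2,\qquad Y=\frac{W_0}{V_0h}.$$

In the variables $x=L-hs$ and $x=-L+hr$, the stationary equation $-\phi_{xx}+q\phi+\sigma f(\phi)=(\mu+i\gamma)\phi$ reads

$$\phi_{ss}+\big[s+z-V_0h^4s^2+iW_0h^3s-\nu\ln|\phi|^2\big]\phi=0, \tag{13}$$

$$\phi_{rr}+\big[r+iY+z-V_0h^4r^2-iW_0h^3r-\nu\ln|\phi|^2\big]\phi=0. \tag{14}$$

The function $\mathcal A(z)={\rm Ai}(e^{-i\pi/3}z)$ solves $\mathcal A''+z\mathcal A=0$ and has a simple zero at $z_1=a_1e^{i\pi/3}$. Fix a closed disc $\Delta$ centered at $z_1$, of radius at most one, on which

$$\mathcal A'\ne0,\qquad\left|z-z_1-\frac{\mathcal A(z)}{\mathcal A'(z_1)}\right|\le\frac{|z-z_1|}2. \tag{15}$$

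We take $z\in\Delta$, so $|z|\le4$. Let $s_0=10^5$ and $R=\delta h^{-4}$, where $\delta>0$ is fixed and satisfies

$$V_0\delta\le\min\{\epsilon_0/16,\varrho/2\},\qquad|\sigma|\sqrt{2\delta}\le\epsilon_0 .$$

*Step 1. The gain side.* For small $h$, Lemma 1 applies with

$$r=s-s_0,\qquad\zeta=s_0,\qquad g=z-V_0h^4s^2+iW_0h^3s .$$

It gives a solution $\phi_+(s)$ of (13) on $[s_0,s_0+R]$, with $\phi_+(s_0)=1$. Continue it to $[0,s_0]$ by solving (13). Since $f$ is locally log-Lipschitz and grows like $|z|\ln|z|$, Osgood's criteria show that the continuation exists, is unique, and depends continuously on the parameters.

We claim that, uniformly in $z\in\Delta$,

$$\phi_+(s)\longrightarrow\frac{\mathcal A(s+z)}{\mathcal A(s_0+z)}\quad\text{in }C^1[0,s_0]\text{ as }h\to0. \tag{16}$$

Take $h_n\to0$ and $z_n\to z$. By (10), the corresponding functions $p$ and their derivatives are bounded on compact subsets of the sector $|\arg r|\le\pi/3$. A subsequence converges to a solution of $p'+p^2+r+s_0+z=0$ with $|p-ik|\le|k|/100$.

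The function $y=\exp\int_0^rp$ then solves $y''+(r+s_0+z)y=0$. It decays along $\arg r=\pi/4$, because $\arg(ke^{i\pi/4})\in[\pi/4,3\pi/8]$ there. By the Airy asymptotics [22], the only solutions decaying on this ray are multiples of $\mathcal A(r+s_0+z)$. Since $y(0)=1$, we get $\mathcal A(s_0+z)\ne0$ and $p(0)=\mathcal A'(s_0+z)/\mathcal A(s_0+z)$. Continuous dependence on $[0,s_0]$ proves (16).

*Step 2. The loss side.* Let $\beta\in[-1/h,0]$. For small $h$, Lemma 1 applies with

$$\zeta=iY,\qquad g=z-V_0h^4r^2-iW_0h^3r-\nu\beta .$$

Call the resulting functions $p_-$ and $\phi_-$. Then $b\phi_-$ solves (14) whenever $\ln|b|^2=\beta$. Moreover, $\sqrt Y/2\le|p_-(0)|\le2\sqrt Y$.

*Step 3. Periodic matching.* The functions $\phi_+$ and $b\phi_-$ join in a $C^1$ manner at $x=\pm L$ exactly when

$$b=\phi_+(0)=-\phi_+'(0)/p_-(0).$$

Consider the continuous map on $\Delta\times[-1/h,0]$ given by

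$$(z,\beta)\mapsto\left(z-\frac{\mathcal A(s_0+z)}{\mathcal A'(z_1)}\Big[\phi_+(0)+\frac{\phi_+'(0)}{p_-(0)}\Big],\ \ \ln\Big|\frac{\phi_+'(0)}{p_-(0)}\Big|^2\right).$$

By (16), its components are $z-\mathcal A(z)/\mathcal A'(z_1)+o(1)$ and $-\ln Y+O(1)$, uniformly on this set. By (15), it maps the set into itself for small $h$.

Brouwer's theorem gives a fixed point, at which the matching conditions and $\ln|b|^2=\beta$ hold. By (15) again, this point satisfies $z=z_1+o(1)$. Since ${\rm Im}\,z_1=-\frac{\sqrt3}2|a_1|$, we obtain (8).

*Step 4. Decay and cutoff.* On the gain side, (11) gives, for $R/2\le s\le R$,

$$\ln\frac{J(s)}{J(s_0)}\le16\sqrt s-\frac{W_0h^3}3\big(s^{3/2}-s_0^{3/2}\big)\le-ch^{-3}.$$

On the loss side, ${\rm Im}(\zeta+g)\ge Y(1-V_0\delta)-4\ge Y/2$ and ${\rm Im}\,p_-\le2\sqrt{2R}$. Hence, for $R/2\le r\le R$,

$$\ln\frac{J(r)}{J(0)}\le-\frac{Yr}{4\sqrt{2R}}\le-ch^{-3}.$$

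Now $h^{-3}=2V_0L$, $|b|\le1$, and the remaining factors in (11) are at most polynomial in $L$. So the matched solution $\phi$ and its derivative are $O(e^{-cL})$ at distances between $hR/2$ and $hR$ from $x=\pm L$.

Choose a smooth cutoff $\chi$ equal to one up to distance $hR/2$ and zero beyond $hR=2V_0\delta L\le\varrho L$. The residual of $\chi\phi$ is

$$-2\chi'\phi'-\chi''\phi+\sigma f(\chi)\phi=O(e^{-cL}).$$

By (16), $\|\chi\phi\|\ge c\sqrt h$. Finally, $f(Cu)=C(f(u)+u\ln C^2)$ for $C>0$. Normalizing $\chi\phi$ therefore shifts $\mu$ by a real number and multiplies the residual by at most a power of $L$. This proves (9). ∎

### 3.3 Proof of Theorem 2

For $\eta>0$, put

$$w=\eta e^{\gamma t-i\vartheta(t)}\Phi(x),\qquad\vartheta'=\mu+2\sigma(\ln\eta+\gamma t),\qquad\vartheta(0)=0 .$$

The scaling identity for $f$ and (9) give $\|F[w](t)\|\le\eta e^{\gamma t-cL}$. Since $0\le\Gamma-\gamma=O(L^{2/3})$,

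$$\int_0^te^{\Gamma(t-\tau)}\|F[w]\|\,d\tau\le\rho_L\,\eta e^{\gamma t},\qquad\rho_L:=Te^{(\Gamma-\gamma)T-cL}\to0. \tag{17}$$

(i) The upper bound is (2). By (2) and (17), the solution starting from $\eta\Phi$ has norm at least $(1-\rho_L)\eta e^{\gamma T}$ at time $T$. Approximate this solution by networks with residual tending to zero, as in Theorem 1(i). We obtain

$$K\ge\frac{(1-\rho_L)\eta e^{\gamma T}-\|\varphi(T)\|}{\eta+\|\varphi_0\|}.$$

Letting $\eta\to\infty$ gives the lower bound.

(ii) Choose $a'$ and $\varrho\in(0,1/2)$ with $a<a'<(1-2\varrho)^2\omega_*$. Let $G=\chi_1(x/L)\varphi^\infty$, where $\chi_1$ is a smooth cutoff equal to one for $|y|\le1-2\varrho$ and zero for $|y|\ge1-\varrho$. The initial error and the residual of $G$ are supported in $|x|\ge(1-2\varrho)L$. Thus $\mathcal E[G]\le e^{-a'L^2}$ for large $L$, and

$$\|\varphi(t)-G(t)\|\le e^{\Gamma T-a'L^2}. \tag{18}$$

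Since $Gw=0$ everywhere, $F[G+w]=F[G]+F[w]$. Let $\tilde\varphi$ be the solution starting from $\varphi_0+\eta\Phi$. Applying (2) to $G+w$ and using (17) and (18), we find

$$\|\tilde\varphi(t)-\varphi(t)-w(t)\|\le2e^{\Gamma T-a'L^2}+\rho_L\,\eta e^{\gamma t}=o(\eta e^{\gamma t}),$$

uniformly for $\eta\ge e^{-aL^2}$. By Theorem 1(i), there are networks converging to $\tilde\varphi$ with residual tending to zero. Their losses for the original datum $\varphi_0$ tend to $\|\eta\Phi\|=\eta$. A sufficiently accurate one has both required properties. ∎

### 3.4 A bound independent of the width

The growing mode lies far out in the tail of the Gaussian. This suggests constraining the tail of the network.

**Theorem 3.** *Let $a>0$ and $\psi\in X$. Suppose that $\|e^{ax^2}(\psi-\varphi)(t)\|\le M$ on $[0,T]$ and $0<\mathcal E:=\mathcal E[\psi]\le M$. Then, for every $L$,*

$$\sup_{t\le T}\|\psi(t)-\varphi(t)\|\le2\mathcal E\exp\left(|\sigma|T+|W_0|T\sqrt{\frac1a\ln\frac M{\mathcal E}}\right). \tag{19}$$

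*For Gaussian data and $a<\omega_*$, there is $M_0$ such that $\|e^{ax^2}\varphi(t)\|\le M_0$ for all large $L$. Thus (19) holds with $M=2M_0+1$ for all networks satisfying $\|e^{ax^2}\psi(t)\|\le M_0+1$ and $0<\mathcal E\le M$. Within this class, the coefficient $|W_0|T$ cannot be lowered in any bound of the form (19) that is uniform in $L$.*

*Proof.* Let $u=\psi-\varphi$. Jensen's inequality for the probability density $|u|^2/\|u\|^2$ gives

$$\exp\left(2a\frac{\int x^2|u|^2}{\|u\|^2}\right)\le\frac{M^2}{\|u\|^2}.$$

Hence, whenever $\|u\|\ge\mathcal E$,

$$\int|x||u|^2dx\le\ell\|u\|^2,\qquad\ell=\sqrt{a^{-1}\ln(M/\mathcal E)} .$$

Suppose $\|u(t)\|>\mathcal E$, and let $t_0<t$ be the last earlier time with $\|u(t_0)\|\le\mathcal E$. The integrated form of (4) holds for $\psi-\varphi$ by passage to the limit. Gronwall's lemma on $[t_0,t]$ gives

$$\|u(t)\|\le e^{(|W_0|\ell+|\sigma|)T}\Big(\mathcal E+\int_0^T\|F[\psi]\|\,dt\Big),$$

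which implies (19).

For Gaussian data, (18) allows $M_0=1+\sup_{t\le T}\|e^{ax^2}\varphi^\infty(t)\|_{L^2(\mathbb R)}$. For sharpness, let $W_0\neq0$ and apply Theorem 2(ii), with a slightly larger $a$, to $\eta=e^{-aL^2-2\Gamma T}$. For large $L$, the resulting network satisfies

$$\|e^{ax^2}u\|\le2\eta e^{aL^2+\gamma T}\le1,$$

so it belongs to the class. It has $\ell=L+O(1)$, and therefore $\|u(T)\|/\mathcal E=\exp[(1+o(1))|W_0|T\ell]$. ∎

In particular, the constrained error is $O(\mathcal E^{1-\epsilon})$ for every $\epsilon>0$, uniformly for large $L$.

## 4 Data-driven discovery of the LNLS equation

### 4.1 Discovering all four coefficients

We now regard $\Lambda=(\alpha,V_0,W_0,\sigma)$ as unknown, and put

$$F_\Lambda[\psi]=i\psi_t+\alpha\psi_{xx}-(V_0x^2+iW_0x)\psi-\sigma f(\psi).$$

Data $\varphi^\varepsilon$ are given on a bounded open rectangle $\mathcal O$ in the $(x,t)$ plane, with $\|\varphi^\varepsilon-\varphi\|_{L^2(\mathcal O)}\le\varepsilon$. The loss of a pair $(\psi,\hat\Lambda)$ is

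$${\rm TL}=\|\psi-\varphi^\varepsilon\|^2_{L^2(\mathcal O)}+\|F_{\hat\Lambda}[\psi]\|^2_{L^2(\mathcal O)} .$$

Identifiability is known to be equivalent to linear independence of the terms of the equation [23], and generic criteria for analytic systems are given in [24]. Testing against smooth functions is also standard [25]. The new point below is the complete list of exceptional solutions.

**Theorem 4.** *Let $\varphi$ be continuous and nowhere zero on $\overline{\mathcal O}$, with $\varphi_x\in L^2(\mathcal O)$. Suppose that $F_\Lambda[\varphi]=0$ with $\alpha,V_0>0$.*

*(i) There is $\Lambda'\in\mathbb R^4\setminus\{\Lambda\}$ with $F_{\Lambda'}[\varphi]=0$ if and only if $\varphi_t=0$, or $\varphi$ has the form (7) for some $A\ne0$ and real $\omega\ne0,\xi,\mu$.*

*(ii) In every other case, and in particular whenever $|\varphi|$ depends on $t$, there are $C,\varepsilon_*>0$, depending only on $\varphi|_{\mathcal O}$ and $\Lambda$, such that*

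$$|\hat\Lambda-\Lambda|\le C(\sqrt{\rm TL}+\varepsilon) \tag{20}$$

*for all networks $\psi$ and all $\hat\Lambda\in\mathbb R^4$ with $\sqrt{\rm TL}+\varepsilon\le\varepsilon_*$.*

*Proof.* (i) If $\varphi_t=0$, every multiple of $\Lambda$ is admissible. A function of the form (7) solves the equation exactly when

$$V_0=4\alpha\omega^2+2\sigma\omega,\qquad W_0=4\alpha\omega\xi,\qquad\mu=\alpha(\xi^2+2\omega)+\sigma\ln|A|^2. \tag{21}$$

These are three linear conditions on four unknowns, so they do not determine $\Lambda$.

For the converse, write $\varphi=e^S$ with $S=U+i\theta$ continuous. Mollifying $\varphi$ and using $S_x\in L^2$, we obtain in distributions

$$iS_t=-\alpha(S_{xx}+S_x^2)+V_0x^2+iW_0x+2\sigma U. \tag{22}$$

Subtracting the equations for $\Lambda$ and $\Lambda'$ gives a nonzero real vector $(d_0,d_1,d_2,d_3)$ with

$$d_0\varphi_{xx}=(d_1x^2+id_2x+2d_3U)\varphi. \tag{23}$$

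We first show that either $\varphi_t=0$ or

$$U=\ln|A|-\omega x^2\quad\text{for constants }A\ne0,\ \omega\in\mathbb R. \tag{24}$$

*Case 1: $d_0=0$.* Then $d_2=0$ and $d_1x^2+2d_3U=0$. Necessarily $d_3\ne0$, and (24) follows.

*Case 2: $d_0\ne0$.* Eliminating $\varphi_{xx}$ gives $iS_t=b_1x^2+ib_2x+2b_3U$ with real constants $b_j$. Thus $S$ is $C^1$ in $t$, and it is $C^2$ in $x$ by (23). Measuring time from an instant in the window, we find

$$U=U_0(x)+b_2xt,\qquad\theta=\theta_0(x)-(b_1x^2+2b_3U_0)t-b_2b_3xt^2 .$$

Both $U$ and $S_{xx}$ are affine in $t$, so (23) shows that $S_x^2$ is affine in $t$. But $S_x$ is a polynomial in $t$, so it must be independent of $t$. Therefore $b_2=0$ and $b_1x^2+2b_3U_0$ is constant. If $b_3=0$, then $b_1=0$ and $\varphi_t=0$. Otherwise (24) holds.

Now assume (24), and put $m=4\alpha\omega^2+2\sigma\omega-V_0$. The imaginary and real parts of (22) become

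$$\theta_{xx}-4\omega x\theta_x=W_0x/\alpha,\qquad\theta_t=-\alpha\theta_x^2+mx^2-2\alpha\omega-\sigma\ln|A|^2. \tag{25}$$

If $\omega=0$, the first equation gives $\theta_x=W_0x^2/(2\alpha)+y(t)$. Differentiate the second equation in $x$. The coefficient of $x^3$ forces $W_0=0$, and then the coefficient of $x$ forces $V_0=0$. This is excluded.

If $\omega\ne0$, then $\theta_x=-\xi+y(t)Z$, where $\xi=W_0/(4\alpha\omega)$, $Z=e^{2\omega x^2}$ and $y\in L^2$. Differentiating the second equation gives

$$y'Z=8\alpha\omega\xi y\,xZ-8\alpha\omega y^2xZ^2+2mx .$$

The functions $Z$, $xZ$, $xZ^2$ and $x$ are linearly independent on every interval. Hence $y=0$ and $m=0$, and (25) yields the form (7).

(ii) Write $F_\Lambda[\psi]=i\psi_t-\sum_j\Lambda_j\mathcal B_j[\psi]$, where $\mathcal B[\psi]=(-\psi_{xx},x^2\psi,ix\psi,f(\psi))$. By (i), the distributions $\mathcal B_j[\varphi]$ are linearly independent over $\mathbb R$. We can therefore choose $\chi_1,\dots,\chi_4\in C_c^\infty(\mathcal O)$ with ${\rm Re}\langle\mathcal B_j[\varphi],\chi_l\rangle=\delta_{jl}$. Define

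$$\mathsf M_{lj}={\rm Re}\langle\mathcal B_j[\psi],\chi_l\rangle,\qquad\mathsf v_l={\rm Re}\langle i\psi_t,\chi_l\rangle,\qquad\mathsf r_l={\rm Re}\langle F_{\hat\Lambda}[\psi],\chi_l\rangle .$$

Since $|\varphi|$ is bounded above and away from zero, $|f(\psi)-f(\varphi)|\le C(|\psi-\varphi|+|\psi-\varphi|^2)$. Let $d=\|\psi-\varphi\|_{L^2(\mathcal O)}\le\sqrt{\rm TL}+\varepsilon$. For $d\le1$, moving derivatives onto the test functions gives

$$|\mathsf M-I|+|\mathsf v-\Lambda|\le Cd,\qquad|\mathsf r|\le C\sqrt{\rm TL}.$$

Finally,

$$\mathsf M(\hat\Lambda-\Lambda)=(\mathsf v-\Lambda)-(\mathsf M-I)\Lambda-\mathsf r .$$

For small $\varepsilon_*$ we have $|\mathsf M^{-1}|\le2$, and (20) follows. ∎

If only some coefficients are unknown, the proof of (ii) applies as soon as the corresponding terms $\mathcal B_j[\varphi]$ are independent.

### 4.2 Applications to three types of data

*The soliton.* The inverse experiments of [4] use (7) with $A=1$ and $\Lambda=(1,1,0.2,-1)$. By (21), the parameter vectors that produce exactly these data are

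$$(1,\ 1+2\omega\tau,\ 0.2,\ -1+\tau),\qquad\tau\in\mathbb R,\qquad\omega=(\sqrt5+1)/4 .$$

So no method can recover all four coefficients from them, or even the sign of $\sigma$ when $V_0$ is unknown. Fixing either $V_0$ or $\sigma$ removes the ambiguity. Thus (20) holds for both pairs, $(V_0,W_0)$ and $(\alpha,\sigma)$, learned in [4].

*The non-stationary Gaussian.* Here (6) gives $c_1'(0)=2W_0\ne0$. Since ${\rm Re}\,c_1$ is real-analytic and nonconstant, $|\varphi^\infty|$ depends on time in every window. Hence every window determines all four coefficients.

*The datum $|\cos x|$.* Theorem 1(iii) shows that the regularity assumptions hold on $I\times(0,t_1)$, provided that $\cos x\ne0$ on $\bar I$ and $t_1$ is small. The datum is not Gaussian. Being real, it cannot solve the static equation when $W_0\ne0$. Hence such a window also determines all four coefficients.

In these examples the infimum of ${\rm TL}$ is at most $\varepsilon^2$, by smooth approximation or by Theorem 1(i). For small $\varepsilon>0$, every pair with ${\rm TL}\le2\varepsilon^2$ therefore has parameter error $O(\varepsilon)$ in the identifiable cases.

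## 5 Conclusions and discussions

We have given a rigorous counterpart of the forward and inverse computations of [4]. The loss controls the error for arbitrary $L^2$ data, and the best constant is $\exp[|W_0|LT+O(L^{2/3})]$. A Gaussian envelope removes the dependence on the width at a sharply determined cost. All four coefficients can be learned stably from a window, except from static waves and stationary Gaussians.

Three limits should be noted. First, the theorems apply to any network that reaches a given loss, but they do not show that Adam or L-BFGS reaches it, and they give no rate in the network size. Second, Theorem 2 is asymptotic. For $V_0=1$ and $W_0=0.2$, the two terms in (8) balance only near $L=4\times10^3$, so the theorem does not explain the loss of accuracy reported in [4] at $L=5$ and $6$. Third, the upper and lower bounds for $\ln K$ differ at order $L^{2/3}$, and the exact term of that order remains open.
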